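\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{The automorphism groups of smooth double EPW-sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\hk}{hyper-K\"ahler}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
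\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
We prove that exactly $43$ groups occur as the group of polarized symplectic automorphisms of a smooth double EPW-sextic. The maximal ones are $L_3(4)$, $2^4{:}\cA_6$, $\cA_7$, $M_{10}$, $L_2(11)$ and $\GL_2(3)$. We obtain the sharp bound $20160$ for the number of automorphisms of any EPW-sextic without decomposable vectors. We also show that the two $\cA_7$-examples of Billi and Wawak are the only ones, and that they are not birational.
\end{abstract}

\maketitle

\section*{Introduction}

We determine the polarized automorphism groups of all smooth double EPW-sextics.

Let $V_6$ be a complex vector space of dimension $6$. A Lagrangian $A\subset\bw3V_6$ lying outside two divisors $\Sigma$ and $\Delta$, recalled in Section~\ref{sec:epw}, defines a polarized \hk{} fourfold $(\tY_A,H)$ of K3$^{[2]}$-type. Its group of polarized automorphisms is $\Aut_H(\tY_A)\cong\ZZ/2\ZZ\times G_A$, where the symplectic factor $G_A$ is the stabilizer of $A$ in $\PGL(V_6)$. Billi and Wawak \cite{BW} found two such Lagrangians $A_1,A_2$ with stabilizer $\cA_7$, and proved that the two fourfolds are not isomorphic as polarized manifolds. Our main result gives all the possibilities for $G_A$.

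\begin{thm}\label{thm:main}
A group is isomorphic to $G_A$ for some $A\notin\Sigma\cup\Delta$ if and only if it is one of the $43$ groups in Table~\ref{tab}. The deformations of $(\tY_A,H)$ that keep the whole group have the dimension $d$ given there.

A finite group acts faithfully and symplectically on a smooth double EPW-sextic, preserving the polarization, if and only if it embeds in one of
\[
L_3(4),\qquad 2^4{:}\cA_6,\qquad \cA_7,\qquad M_{10},\qquad L_2(11),\qquad \GL_2(3).
\]
None of these six groups embeds in another.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|r|l|}
\hline
d& G_A\\
\hline
20&1\\
12&2\\
8&3,\ \ 2^2\\
6&4,\ \ \cS_3,\ \ 2^3\\
5&D_8,\ \ 2^4\\
4&D_{10},\ \ D_{12},\ \ \cA_4,\ \ 2\times D_8,\ \ \cA_{3,3}\\
3&Q_8,\ \ \cS_4,\ \ 2^2\wr 2,\ \ Q_8*Q_8,\ \ 2^4{:}3\\
2&SD_{16},\ \ 5{:}4,\ \ 7{:}3,\ \ 3^2{:}4,\ \ 2\times\cS_4,\ \ \cA_5,\ \ \Gamma_{25}a_1,\ \ \cA_{4,3},\ \ 2^4{:}\cS_3,\ \ 4^2.\cA_4\\
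1&\GL_2(3),\ \ M_9,\ \ \cS_5,\ \ L_2(7),\ \ T_{192},\ \ \cA_{4,4},\ \ \cA_6,\ \ F_{384},\ \ M_{20}\\
0&L_2(11),\ \ M_{10},\ \ \cA_7,\ \ 2^4{:}\cA_6,\ \ L_3(4)\\
\hline
\end{array}$
\medskip
\caption{The groups $G_A$. Here $D_n$ has order $n$ and $\cA_{m,n}=(\cS_m\times\cS_n)\cap\cA_{m+n}$. The other names refer to the subgroups of $M_{23}$ in \cite{Muk} and \cite[Table~1]{HM2}.}\label{tab}
\end{table}

For $A\in\Delta\smallsetminus\Sigma$ the double cover is singular. We do not list the groups that occur there, but we bound their order well enough to get a sharp result for every $A\notin\Sigma$.

\begin{cor}\label{cor:bound}
If $A$ contains no decomposable vector, the EPW-sextic $Y_A$ has at most $20160$ automorphisms. Equality holds for exactly one sextic up to projective equivalence, and its group is $L_3(4)$.
\end{cor}

For the group $\cA_7$ we complete the result of \cite{BW} as follows.

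\begin{thm}\label{thm:A7}
The fourfolds $\tY_{A_1}$ and $\tY_{A_2}$ are the only smooth double EPW-sextics with a faithful polarized action of $\cA_7$. They are not birational, so they are not isomorphic even as unpolarized manifolds.
\end{thm}

Several parts of Table~\ref{tab} were known. Automorphisms of small prime order were studied in \cite{Cam,Ber}. Debarre and Mongardi \cite{DM} treated $L_2(11)$ and all prime orders $p\geq11$. Billi, Muller and Wawak \cite{BMW} found Lagrangians outside $\Sigma$ invariant under $L_3(4)$ and $M_{10}$, and the corresponding sextics are used in \cite{DKPW}. Wawak \cite{Waw} showed by lattice theory that seven of the maximal groups of H\"ohn and Mason \cite{HM1} fix a polarization of square $2$ on some fourfold of K3$^{[2]}$-type. Theorem~\ref{thm:main} decides the three that are not mentioned above: $2^4{:}\cA_6$ acts on a smooth double EPW-sextic, while $2^4{:}\cS_5$ and $2\times L_2(7)$ do not.

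The use of saturated groups follows the work of Hashimoto \cite{Has} on K3 surfaces and of Laza and Zheng \cite{LZ} on cubic fourfolds. Our own arguments need no computer, but the classifications in \cite{HM1,HM2,Has} and the examples we quote from \cite{BW,BMW,DM} were obtained with one.

The first section collects what we use about symplectic groups and EPW-sextics. The second shows that $G_A$ is always in Table~\ref{tab}. In the third we construct the missing examples and prove Theorem~\ref{thm:main}. The fourth treats the most symmetric sextics and proves the two other statements.

\section{Preliminaries}

\subsection{Symplectic groups and their lattices}
We write $D(M)=M^\vee/M$ for the discriminant group of a lattice $M$. Let $X$ be a \hk{} fourfold of K3$^{[2]}$-type and put $L=H^2(X,\ZZ)$. A finite group $G$ of symplectic automorphisms acts faithfully on $L$, and its coinvariant lattice $S_G=(L^G)^\perp$ is negative definite. The \emph{saturation} $\overline G$ is the group of all isometries of $L$ that fix $L^G$ pointwise. We call $G$ \emph{saturated} if $\overline G=G$.

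The number of orbits of a subgroup $G\subset M_{23}$ on $24$ letters depends only on the abstract group. By \cite{Muk} it is
\[
\mu(G)=\frac1{|G|}\sum_{g\in G}\epsilon(\ord g),\qquad \epsilon(n)=\frac{24}{n\prod_{p\mid n}(1+1/p)}.
\]

\begin{thm}[H\"ohn--Mason]\label{thm:HM}
Let $G$ be a saturated finite group of symplectic automorphisms of $X$ with no subgroup $3^3$. Then $G$ embeds in $M_{23}$, and $\rk S_{G'}=24-\mu(G')$ for every subgroup $G'\subset G$. Moreover, either $G$ is in Table~\ref{tab}, in the row $d=\mu(G)-4$, or it is one of the following eleven groups:
\begin{enumerate}
\item[(a)] $\cS_3\times\cS_3$, \ $3^2{:}D_8$, \ $3^2{:}SD_{16}$, \ $\cS_6$, \ $(3\times\cA_5){:}2$, \ $2^4{:}(\cS_3\times\cS_3)$;
\item[(b)] $2\times L_2(7)$, \ $2^3{:}L_2(7)$;
\item[(c)] $H_{192}=2^4{:}D_{12}$, \ $2^4{:}\cS_5$, \ $2^4{:}\cA_{4,3}$.
\end{enumerate}
\end{thm}

This is the classification of \cite[Theorem~A and Sections~6--8]{HM1}, restricted to saturated groups. The lattice $S_G(-1)$ is a coinvariant lattice of the Leech lattice, so $G$ appears in \cite[Table~1]{HM2}. The entries of type S that occur contain $3^{1+4}$ or $3^4$, hence $3^3$. The others are the $54$ entries of type $M_{23}$ whose fixed lattice has rank at least $4$. They consist of the $41$ groups with a saturated symplectic action on a K3 surface, which have $\mu\geq5$, and the $13$ maximal groups with $\mu=4$. The last group in (c), of order $1152$, is called $Q(3^2{:}2)$ in \cite{HM1}.

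\begin{lem}\label{lem:row}
If $G$ and $G'$ are in the same row of Table~\ref{tab} and $G$ is a proper subgroup of $G'$, then $G\cong Q_8$.
\end{lem}
\begin{proof}
The groups with $d=0$ are maximal by \cite{HM1}, and those with $d=1$ are maximal among the K3 groups by \cite{Muk}. For $d\geq2$, let $G'$ act symplectically on a K3 surface. Since $\mu(G)=\mu(G')$, the induced action of $G$ is not saturated. Thus $G$ has two non-isomorphic symplectic actions on the K3 lattice. By the main theorem of \cite{Has}, this happens only for $Q_8$, $\SL_2(3)$, $\cS_5$, $L_2(7)$ and $\cA_6$.
\end{proof}

\subsection{EPW-sextics, their double covers and periods}\label{sec:epw}
A volume form on $V_6$ turns the wedge product into a symplectic form $\omega$ on $\bw3V_6$. For $v\neq0$ the subspace $F_v=v\wedge\bw2V_6$ is Lagrangian. Given a Lagrangian $A$, set
\[
Y_A[k]=\{[v]\in\PP(V_6)\mid\dim(A\cap F_v)\geq k\},\qquad Y_A=Y_A[1].
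\]
Let $\Sigma$ be the set of Lagrangians containing a nonzero decomposable vector, and $\Delta$ the set of those with $Y_A[3]\neq\emptyset$. We call two Lagrangians \emph{equivalent} if they are in the same $\PGL(V_6)$-orbit.

Suppose that $A\notin\Sigma$. Then $Y_A$ is a sextic with a canonical double cover $\tY_A$, which is smooth exactly when $A\notin\Delta$. We denote by $H$ the pullback of the hyperplane class. The group $G_A$ is finite and equals $\Aut(Y_A)$ \cite[Appendix~B]{DK}. By a result of Kuznetsov \cite[Proposition~A.2]{DM}, $\Aut_H(\tY_A)$ is the product of its symplectic subgroup, isomorphic to $G_A$, and the group generated by the covering involution. The annihilator $A^\perp\subset\bw3V_6^\vee$ is again a Lagrangian without decomposable vectors, and $G_{A^\perp}\cong G_A$.

\begin{prop}[O'Grady]\label{prop:OG}
Let $A\notin\Sigma$.
\begin{enumerate}
\item The set $Y_A[3]$ is finite. There is a projective resolution $X_A\to\tY_A$ of K3$^{[2]}$-type, whose exceptional locus consists of one plane over each point of $Y_A[3]$.
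\item If $A\notin\Delta$, every small deformation of $(\tY_A,H)$ is a smooth double EPW-sextic.
\item The lattice $\Lambda_A=H^\perp\subset L=H^2(X_A,\ZZ)$ has no $(1,1)$-class of square $-2$. The group $D(\Lambda_A)\cong(\ZZ/2\ZZ)^2$ has two elements $\delta_A,\delta_A'$ of square $-\frac12$, where $\delta_A$ is the class of the vectors of $L^\vee\smallsetminus L$ orthogonal to $H$.
\item There is a Hodge isometry $\Lambda_A\cong\Lambda_{A^\perp}$ that takes $\delta_A'$ to $\delta_{A^\perp}$.
\end{enumerate}
\end{prop}

For (1) see \cite{OG13} and \cite[Section~1.4]{BMW}, and for (2) and (3) see \cite{OG06,OG15}. Part (4) is proved in \cite{OG08} for general $A$. It extends to all $A\notin\Sigma$ because the period map is regular there.

\begin{lem}\label{lem:sat}
Let $A\notin\Sigma\cup\Delta$ and $G\subset G_A$. Then $\overline G\subset G_A$; in particular $G_A$ is saturated. The deformations of $(\tY_A,H)$ to which $G$ extends form a smooth germ of dimension $20-\rk S_G$, and a very general one is a fourfold $\tY_{A'}$ with $G_{A'}\cong\overline G$.
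\end{lem}
\begin{proof}
An element of $\overline G$ fixes $H$ and the symplectic form. By the Torelli theorem \cite{Mar} it comes from a polarized symplectic automorphism. The same holds on every small deformation whose period lies in $(L^G\cap H^\perp)\otimes\CC$. These deformations form the stated germ, and they are double EPW-sextics by Proposition~\ref{prop:OG}(2). On a very general one the transcendental lattice is $L^G\cap H^\perp$, so every polarized symplectic automorphism fixes $L^G$.
\end{proof}

\section{Restrictions on the automorphisms of EPW-sextics}\label{sec:restr}

We start with the elements of order $2$ and $3$.

\begin{lem}\label{lem:23}
Let $A\notin\Sigma$ and $g\in G_A$. If $g$ has order $3$, its eigenspaces in $V_6$ have dimensions $(2,2,2)$. If $g$ has order $2$ and $A\notin\Delta$, they have dimensions $(4,2)$.
\end{lem}
\begin{proof}
Lift $g$ to a matrix of the same order and let $B_j$ be its eigenspaces in $\bw3V_6$, so that $A=\bigoplus(A\cap B_j)$. If $B_j$ contains a closed cone of decomposable vectors of dimension $c_j$, then $\dim(A\cap B_j)\leq\dim B_j-c_j$. Hence $\sum c_j\leq10$.

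Let $U_0,U_1,U_2$ be the eigenspaces in $V_6$, by decreasing dimension. In each line below, the subspaces listed lie in distinct eigenspaces $B_j$, and the last column gives the dimensions of their cones of decomposable vectors.
\[
\begin{array}{c|l|l}
(5,1)&\bw3U_0,\ \ \bw2U_0\otimes U_1&7,7\\
(4,2)&\bw3U_0,\ \ \bw2U_0\otimes U_1,\ \ U_0\otimes\bw2U_1&4,6,4\\
(4,1,1)&\bw3U_0,\ \ \bw2U_0\otimes U_1,\ \ \bw2U_0\otimes U_2&4,5,5\\
(3,3)&\bw3U_0,\ \ \bw2U_0\otimes U_1,\ \ U_0\otimes\bw2U_1&1,5,5\\
(3,2,1)&U_0\otimes U_1\otimes U_2,\ \ \bw2U_0\otimes U_1,\ \ \bw2U_0\otimes U_2&4,4,3
\end{array}
\]
Here $g$ has order $3$, but the first line applies to order $2$ as well. All the sums exceed $10$.

It remains to treat an involution with eigenspaces $U_\pm$ of dimension $3$. The spaces $B_\pm=\bw3U_\pm\oplus(U_\pm\otimes\bw2U_\mp)$ have dimension $10$ and are dual under $\omega$. We can take $c_\pm=5$, so the spaces $A_\pm=A\cap B_\pm$ have dimension $5$ and are annihilators of each other. For $v\in U_+$, the space $F_v^+=F_v\cap B_+=\bw3U_+\oplus(v\otimes\bw2U_-)$ has dimension $4$, and $F_v^-=F_v\cap B_-$ is its annihilator. Therefore
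\[
\dim(A_-\cap F_v^-)=10-\dim(A_++F_v^+)=1+\dim(A_+\cap F_v^+).
\]
The union of the $F_v^+$ is a closed cone of dimension $6$ in $B_+$, so it meets $A_+$ outside the origin. For the corresponding $v$ we get $\dim(A\cap F_v)\geq3$, that is, $A\in\Delta$.
\end{proof}

\begin{lem}\label{lem:3}
If $A\notin\Sigma$, then $G_A$ contains neither $3^3$ nor $3\times\cS_3$.
\end{lem}
\begin{proof}
Let $P\subset G_A$ be an elementary abelian $3$-group and $\widetilde P$ its preimage in $\SL(V_6)$. By Lemma~\ref{lem:23}, the character $\chi$ of $\widetilde P$ on $V_6$ vanishes outside the scalars. Hence $\langle\chi,\chi\rangle=36/|P|$, and $|P|\leq9$.

If $|P|=9$, then $\langle\chi,\chi\rangle=4<6$, so $\widetilde P$ is not abelian. The commutator is then a nonzero alternating form on $P\cong\FF_3^2$, preserved by the normalizer of $P$. But an involution of $3\times\cS_3$ acts on the Sylow $3$-subgroup with determinant $-1$.
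\end{proof}

Now fix a basis $e_1,\dots,e_6$ of $V_6$. Let $E\cong2^4$ be the image in $\PGL(V_6)$ of the group of even sign changes. Write $p_{ijk}$ for the coordinates on $\bw3V_6$, alternating in the indices. The weight spaces of the even sign changes are the ten symplectic planes $\langle e_I,e_{I^c}\rangle$, one for each partition of $\{1,\dots,6\}$ into two triples. An $E$-invariant Lagrangian meets each of them in a line. If it contains no $e_I$, it is thus given by ten equations
\begin{equation}\label{eq:beta}
p_{I^c}=\beta_I\,p_I,\qquad\beta_I\in\CC^*.
\end{equation}
Conversely, any such equations define an $E$-invariant Lagrangian.

For an ordering $s=(ii'|jj'|kk')$ of the six indices, put
\[
P_s=p_{ijk}\,p_{ij'k'}\,p_{i'jk'}\,p_{i'j'k},\qquad
Q_s=p_{i'j'k'}\,p_{i'jk}\,p_{ij'k}\,p_{ijk'}.
\]
On the Lagrangian \eqref{eq:beta} we have $Q_s=u_sP_s$ for a constant $u_s\in\CC^*$. Permuting the three pairs does not change $u_s$, and reversing one pair replaces $u_s$ by $u_s^{-1}$. Comparing the monomials gives
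\begin{equation}\label{eq:three}
u_{(12|34|56)}\,u_{(12|35|64)}\,u_{(12|36|45)}=1.
\end{equation}
A monomial matrix $e_i\mapsto d_ie_{\sigma(i)}$ pulls back $P_{\sigma s}$ and $Q_{\sigma s}$ to $P_s$ and $Q_s$ multiplied by the same factor $\prod d_i^2$. So if it preserves the Lagrangian, then
\begin{equation}\label{eq:inv}
u_{\sigma s}=u_s\quad\text{for all }s.
\end{equation}

\begin{lem}\label{lem:E}
Let $A\notin\Sigma$ be $E$-invariant, and let $N$ be the normalizer of $E$ in $G_A$. Then $u_s\neq1$ for all $s$, and the action on the coordinate lines embeds $N/E$ in $\cA_6$.
\end{lem}
\begin{proof}
The vector $(e_i+xe_{i'})\wedge(e_j+ye_{j'})\wedge(e_k+ze_{k'})$ lies in $A$ if and only if
\[
xyz=\gamma_0,\qquad x=\gamma_1yz,\qquad y=\gamma_2xz,\qquad z=\gamma_3xy,
\]
where the $\gamma_r$ are the ratios of the factors of $Q_s$ to those of $P_s$. Thus $\gamma_0\gamma_1\gamma_2\gamma_3=u_s$. If $u_s=1$, take for $x,y,z$ square roots of $\gamma_0\gamma_1$, $\gamma_0\gamma_2$, $\gamma_0\gamma_3$, with signs chosen so that $xyz=\gamma_0$. This solves the system and contradicts $A\notin\Sigma$.

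The group $N$ permutes the fixed points $[e_i]$ of $E$, so it is monomial. A diagonal matrix preserves \eqref{eq:beta} only if $d_id_jd_k=d_ld_md_n$ for every partition into triples. This forces all the $d_i^2$ to be equal, and then the matrix lies in $E$. So $N/E\subset\cS_6$.

If $N/E$ contains an odd permutation, it contains one of $2$-power order. After renumbering, this is $(34)$, $(3456)$ or $(12)(34)(56)$. Call $a,b,c$ the three factors in \eqref{eq:three}. By \eqref{eq:inv}, the first case gives $bc=1$, the second gives $ac=1$, and the third gives $a^2=b^2=c^2=1$. Since $abc=1$, one of $a,b,c$ equals $1$ in each case, which is impossible.
\end{proof}

\begin{prop}\label{prop:upper}
If $A\notin\Sigma\cup\Delta$, then $G_A$ is in Table~\ref{tab}, in the row $d=20-\rk S_{G_A}$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:sat} and~\ref{lem:3}, Theorem~\ref{thm:HM} applies to $G_A$. We show that $G_A$ contains none of the groups (a), (b), (c). Those in (a) contain $3\times\cS_3$, so they are excluded by Lemma~\ref{lem:3}.

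By Lemma~\ref{lem:23}, each involution of $G_A$ has a unique lift with eigenvalues $(1,1,1,1,-1,-1)$. By uniqueness, this lift commutes with the lifts of all elements that centralize the involution. Hence an elementary abelian $2$-subgroup of $G_A$ is contained in $E$ for a suitable basis. The groups in (c) are now excluded by Lemma~\ref{lem:E}, since $\cA_6$ contains neither $D_{12}$, nor $\cS_5$, nor a subgroup of order $72$.

An element of order $7$ that normalizes a subgroup $2^3$ permutes its common eigenspaces. There are at most six of them, so it preserves each one and centralizes $2^3$. This excludes $2^3{:}L_2(7)$.

Finally, suppose that $L_2(7)$ centralizes an involution with eigenspaces $U_+$ and $U_-$ of dimensions $4$ and $2$. It acts trivially on the line $\PP(U_-)$, so it lifts to a linear action that is trivial on $U_-$. As $L_2(7)$ has no irreducible representation of dimension $2$ or $4$, it also fixes a nonzero vector of $U_+$. Its elements of order $3$ then contradict Lemma~\ref{lem:23}.
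\end{proof}

The next result bounds the symmetry of the singular double covers. We will also use it as a criterion for smoothness.

\begin{prop}\label{prop:delta}
Let $A\in\Delta\smallsetminus\Sigma$. Then $Y_A[3]$ has at most $232$ points. The stabilizer $\Gamma\subset G_A$ of a point $[v]\in Y_A[3]$ has order at most $24$ or is isomorphic to $\cA_5$. In particular $|G_A|\leq13920$.

If $\Gamma\cong\cA_5$ and we lift it so that it fixes $v$, then $V_6/\CC v$ and $A\cap F_v$ are irreducible representations of dimensions $5$ and $3$.
\end{prop}
\begin{proof}
The planes of Proposition~\ref{prop:OG}(1) are disjoint. Each is Lagrangian, so its self-intersection is $c_2(\Omega_{\PP^2})=3$. Their classes are therefore linearly independent in $H^{2,2}(X_A)$, which has dimension $232$.

Lift $\Gamma$ so that it fixes $v$, and choose an invariant complement $V_5$. The space $K=A\cap F_v\subset F_v\cong\bw2V_5$ contains no decomposable vector, so it has dimension exactly $3$. Such a net defines the smooth quintic del Pezzo threefold. It is classical that $V_5\cong\Sym^4\CC^2$ with $K\cong\Sym^2\CC^2$, and that the stabilizer of $K$ in $\GL(V_5)$ is $\CC^*\times\PGL_2$ (see \cite[Section~2]{DK} and \cite[Section~5]{KPS}).

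In $\bw3V_6=F_v\oplus\bw3V_5$, the projection of $A$ to the second summand is the annihilator $K'\cong\Sym^6\CC^2$ of $K$. Thus $A$ is determined by $K$ and a symmetric map $K'\to F_v/K\cong K'^\vee$, that is, a quadratic form $q$ on $\Sym^6\CC^2$. A scalar $\lambda\in\CC^*$ multiplies $q$ by $\lambda^{-1}$. The stabilizer of $q$ in $\CC^*\times\PGL_2$ contains $\Gamma$ and lies in $G_A$, so it is finite. It follows that $q\neq0$, that $\Gamma$ embeds in $\PGL_2$, and that $q$ is not an eigenvector of a maximal torus of $\PGL_2$.

The weights of such a torus on the quadratic forms lie between $-6$ and $6$. An element of order at least $13$ therefore has the same eigenvectors as the torus containing it. So the elements of $\Gamma$ have order at most $12$, and the list of finite subgroups of $\PGL_2$ gives the claim on $\Gamma$. Hence $|G_A|\leq232\cdot60$. The last assertion holds because $\Sym^4\CC^2$ and $\Sym^2\CC^2$ remain irreducible under $\cA_5$.
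\end{proof}

\section{EPW-sextics with actions of \texorpdfstring{$2^4{:}\cA_6$, $\GL_2(3)$ and $M_{10}$}{2\^{}4:A6, GL2(3) and M10}}

\subsection{The group \texorpdfstring{$2^4{:}\cA_6$}{2\^{}4:A6}}
We build a Lagrangian from the hexacode, the code of dimension $3$ and minimal weight $4$ in $\FF_4^6$. Its Pl\"ucker coordinates $m_I$ are all nonzero. Its group of monomial automorphisms is $3.\cA_6$, which induces $\cA_6$ on the coordinates \cite[Chapter~11]{CS}. We identify $\FF_4^*$ with the group of complex cube roots of unity. Then $3.\cA_6$ becomes a monomial subgroup of $\GL(V_6)$, and $b_I=m_{I^c}/m_I$ becomes a complex number. Define $\mathbb A\subset\bw3V_6$ by
\begin{equation}\label{eq:hex}
p_{lmn}=\sqrt{-1}\;b_{\{i,j,k\}}\,p_{ijk}\quad\text{for every even permutation }(i,j,k,l,m,n).
\end{equation}
The equations for $I$ and $I^c$ agree, since $b_Ib_{I^c}=1$ and $(l,m,n,j,i,k)$ is also even. So $\mathbb A$ is a Lagrangian of the form \eqref{eq:beta}.

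\begin{prop}\label{prop:hex}
We have $\mathbb A\notin\Sigma\cup\Delta$ and $G_{\mathbb A}=E\rtimes\cA_6\cong2^4{:}\cA_6$.
\end{prop}
\begin{proof}
An element $e_i\mapsto d_ie_{\sigma(i)}$ of $3.\cA_6$ rescales the Pl\"ucker vector of the hexacode. Hence $b_{\sigma I}=b_Id_{I^c}/d_I$, where $d_I=\prod_{i\in I}d_i$. As $\sigma$ is even, the element preserves \eqref{eq:hex}. So $G_{\mathbb A}$ contains the group $G=E\rtimes\cA_6$ of order $5760$.

We use a classical identity, valid over $\ZZ$ (see \cite[Chapter~I]{DO}). If $p_{ijk}=\det(z_i,z_j,z_k)$ for six vectors $z_1,\dots,z_6$ in a space of dimension $3$, then for every $s$
\begin{equation}\label{eq:conic}
P_s-Q_s=\pm C,
\end{equation}
where $C$ is the determinant of the six quadratic monomials evaluated at the $z_i$. The hexacode gives six points of $\PP^2(\FF_4)$, no three collinear. They lie on no conic, because a smooth conic over $\FF_4$ has five points. Hence $P_s(m)\neq Q_s(m)$. For $\mathbb A$, equation \eqref{eq:hex} gives $u_s=(\pm\sqrt{-1})^4\,Q_s(m)/P_s(m)$. So every $u_s$ is a primitive cube root of unity.

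Suppose that $\mathbb A$ contains a nonzero decomposable vector, with coordinates $p_{ijk}=\det(z_i,z_j,z_k)$ for some $z_i\in\CC^3$. By \eqref{eq:hex} we have $|p_I|=|p_{I^c}|$ for all $I$. In particular no $z_i$ is zero.

\emph{Step 1: some $P_s$ is nonzero.} Suppose first that two of the vectors, say $z_1$ and $z_2$, are proportional. Taking complements, we see that $z_3,\dots,z_6$ span a plane, which does not contain $z_1$. Two of these four vectors are proportional if and only if the other two are. After renumbering, the only pairs that can be proportional are $\{z_3,z_4\}$ and $\{z_5,z_6\}$. Then $P_{(12|34|56)}\neq0$.

Suppose now that the $z_i$ define six distinct points of $\PP^2$. If the coordinates vanish on two different partitions into triples, then two collinear triples share two points. So four points are collinear, say $z_3,\dots,z_6$. Taking complements, all six points lie on the line through $z_1$ and $z_2$, which is absurd. Hence at most one partition vanishes, and we can choose $s$ so that $P_s$ does not involve it.

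\emph{Step 2: all the $|p_I|$ are equal.} By \eqref{eq:conic} we have $|C|=|1-u_s|\,|P_s|=\sqrt3\,|P_s|$ for all $s$. So all the $|P_s|$ are equal, and they are nonzero by Step 1. For a partition $\pi=\{I,I^c\}$ put $\ell(\pi)=\log|p_I|$. Each of the $15$ ways of splitting the indices into pairs gives a sum $\log|P_s|$ of four values of $\ell$. A partition occurs in six of these sums, and two distinct partitions occur together in two. Adding the six sums that contain $\pi$, we find that $4\ell(\pi)+2\sum_{\pi'}\ell(\pi')$ does not depend on $\pi$. So $\ell$ is constant.

\emph{Step 3: contradiction.} Take $z_1,z_2,z_3$ as a basis, so that all $|p_I|=1$, and write $z_k=(w_k,x_k,y_k)$ for $k=4,5,6$. The minors containing $z_1$ give $|x_k|=|y_k|=|x_ky_l-x_ly_k|=1$ for $k\neq l$. The three numbers $y_k/x_k$ thus form an equilateral triangle of side $1$ inscribed in the unit circle. This is impossible, so $\mathbb A\notin\Sigma$.

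Next suppose that $[v]\in Y_{\mathbb A}[3]$. Its stabilizer $\Gamma$ in $G$ has order at least $5760/232>24$. By Proposition~\ref{prop:delta}, $\Gamma\cong\cA_5$ and $[v]$ is its only fixed point. Since $G$ and $\mathbb A$ are defined over $k=\QQ(\sqrt{-1},\sqrt{-3})$, so are the point $[v]$, the lift of $\Gamma$ fixing $v$, and the representation $\mathbb A\cap F_v$. But the irreducible characters of $\cA_5$ of degree $3$ take the value $(1+\sqrt5)/2\notin k$. Hence $\mathbb A\notin\Delta$.

By Proposition~\ref{prop:upper}, $G_{\mathbb A}$ is a group of Table~\ref{tab} whose order is divisible by $5760$. The only one is $2^4{:}\cA_6$.
\end{proof}

\subsection{The group \texorpdfstring{$\GL_2(3)$}{GL2(3)}}
Here we deform a degenerate Lagrangian in the direction of a plane sextic. This Lagrangian and its relation to plane sextics appear in O'Grady's work \cite{OG16}. Ferretti \cite{Fer} used a similar deformation in the direction of a quartic surface.

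Let $U$ be a vector space with basis $x,y,z$ and take $V_6=\Sym^2U$. As a representation of $\SL(U)$, we have $\bw3V_6=B\oplus B'$ with $B\cong\Sym^3U$ and $B'\cong\Sym^3U^\vee$. Both summands are Lagrangian, since they are irreducible and not self-dual. The isomorphism $j\colon\Sym^3U\to B$ is given by $j(\ell^3)=\ell x\wedge\ell y\wedge\ell z$.

A sextic $f\in\Sym^6U^\vee$ defines a map $\varphi\colon\Sym^3U\to B'$ by $\omega(\varphi(a),j(b))=\langle f,ab\rangle$. This form is symmetric, so for every $t\in\CC$ the graph
\[
A_{f,t}=\{a_t=j(a)+t\varphi(a)\mid a\in\Sym^3U\}
\]
is Lagrangian. It is invariant under the stabilizer of $f$ in $\SL(U)$.

\begin{prop}\label{prop:sextic}
If the curve $f=0$ is smooth, then $A_{f,t}\notin\Sigma\cup\Delta$ for all sufficiently small $t\neq0$.
\end{prop}
\begin{proof}
We first describe the case $t=0$. Up to nonzero factors,
\begin{gather*}
j(x^3)=x^2\wedge xy\wedge xz,\qquad j(x^2y)=x^2\wedge(y^2\wedge xz+xy\wedge yz),\\
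j(xyz)=x^2\wedge y^2\wedge z^2+2\,xy\wedge yz\wedge xz.
\end{gather*}
The vector $j(x^2y)$ is not decomposable, and $x^2y$ is in the $\GL(U)$-orbit closure of every cubic that is not a cube. So $j(a)$ is decomposable only when $a$ is a cube.

If $v$ is a monomial, then $j^{-1}(F_v)$ is stable under the diagonal torus, hence spanned by monomials. The formulas give $j^{-1}(F_{x^2})=x^2U$ and $j^{-1}(F_{xy})=\langle x^3,y^3\rangle$. By semicontinuity, $Y_B[3]$ consists of the squares.

An element $\xi\in\mathfrak{sl}(U)$ preserves $B$, $B'$ and $\omega$. Hence, for $a,b\in\Sym^3U$,
\begin{equation}\label{eq:moment}
\omega(a_t,\xi b_t)=t\,\langle f,\xi(ab)\rangle.
\end{equation}
Let $t_n\to0$ with $t_n\neq0$. We pass to convergent subsequences without comment.

Suppose that $(a_n)_{t_n}$ is decomposable, with $a_n$ of norm $1$. The limit of the $a_n$ is a nonzero cube, say $x^3$. A decomposable vector $\alpha$ satisfies $\alpha\wedge\xi\alpha=0$, so \eqref{eq:moment} gives $\langle f,\xi(a_n^2)\rangle=0$. In the limit, $\langle f,x^5\xi(x)\rangle=0$ for all $\xi$. Thus $\langle f,x^5U\rangle=0$, which says that the curve is singular at $[x]$.

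Suppose instead that $F_{v_n}$ contains $a_{t_n}$ for all $a$ in a subspace $K_n\subset\Sym^3U$ of dimension $3$. By Takagi's factorization of complex symmetric matrices, we can rescale $v_n$ and write
\[
v_n=x_n^2+\lambda_ny_n^2+\nu_nz_n^2,\qquad1\geq\lambda_n\geq\nu_n\geq0,
\]
where the $(x_n,y_n,z_n)$ are unitary bases converging to a basis $(x,y,z)$. The limit of $[v_n]$ lies in $Y_B[3]$, so $\lambda_n\to0$ and $K_n\to x^2U$.

Define $\xi_n\in\mathfrak{sl}(U)$ by $x_n\mapsto-\lambda_ny_n$, $y_n\mapsto x_n$, $z_n\mapsto0$. It kills $v_n$, so it preserves the Lagrangian $F_{v_n}$. By \eqref{eq:moment}, $\langle f,\xi_n(ab)\rangle=0$ for $a,b\in K_n$. The limit of the $\xi_n$ is $x\,\partial/\partial y$, which maps $x^4\Sym^2U$ onto $x^5U$. Again $\langle f,x^5U\rangle=0$, and the curve is singular.
\end{proof}

\begin{cor}\label{cor:T48}
There is a Lagrangian $A\notin\Sigma\cup\Delta$ with $\GL_2(3)\subset G_A$.
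\end{cor}
\begin{proof}
Following \cite{Muk}, take the smooth sextic $f=w_0w_1(w_0^4-w_1^4)+w_2^6$. An element $h$ of the binary octahedral group multiplies $w_0w_1(w_0^4-w_1^4)$ by the sign $\sgn(h)$ of its image in $\cS_4$. The matrices $g=\diag(h,c)$ with $c^2=\sgn(h)$ satisfy $f\circ g=\det(g)^2f$. Rescaled to have determinant $1$, they fix $f$. Their image in $\PGL(U)\subset\PGL(V_6)$ is isomorphic to $\GL_2(3)$, so Proposition~\ref{prop:sextic} gives the result.
\end{proof}

\subsection{The group \texorpdfstring{$M_{10}$}{M10} and the classification}
By \cite{BMW}, each of $L_3(4)$ and $M_{10}$ is contained in $G_A$ for some $A\notin\Sigma$. For $L_3(4)$, Proposition~\ref{prop:delta} shows at once that $A\notin\Delta$, as is also stated in \cite{DKPW}. For $M_{10}$ we use duality.

\begin{prop}\label{prop:M10}
If $A\notin\Sigma$ and $M_{10}\subset G_A$, then at least one of $A$ and $A^\perp$ lies outside $\Delta$.
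\end{prop}
\begin{proof}
The group $M_{10}$ acts on $X_A$ by symplectic birational maps fixing $H$, and so acts faithfully on $H^2(X_A,\ZZ)$. Its coinvariant lattice $S$ consists of $(1,1)$-classes of $\Lambda_A$. It is thus negative definite and has no vector of square $-2$. By \cite[Proposition~2.2]{Huy}, applied as in \cite[Theorem~2.2]{HM1}, $S(-1)$ is the coinvariant lattice of an action of $M_{10}$ on the Leech lattice, with fixed lattice of rank at least $4$. The only entry of \cite[Table~1]{HM2} of such rank whose group contains $M_{10}$ is no.~119 (compare \cite{BMW}). So $\rk S=20$ and $|D(S)|=120$. In particular $S$ contains all the $(1,1)$-classes of $\Lambda_A$, and its orthogonal complement $T\subset\Lambda_A$ is positive definite of rank $2$.

If $A\in\Delta$, a line in one of the exceptional planes has a class in $L^\vee$ that is orthogonal to $H$ and has square $-\frac52$ \cite{HT}. So $\delta_A$ is represented by a vector of $S\otimes\QQ$. If also $A^\perp\in\Delta$, the same holds for $\delta_A'$ by Proposition~\ref{prop:OG}(4). Then $\Lambda_A$ and $\Lambda_A^\vee$ have the same projection to $T\otimes\QQ$, namely $T^\vee$. Hence $S\oplus T$ has index $|D(T)|$ in $\Lambda_A$, and
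\[
|D(S)|\,|D(T)|=4\,|D(T)|^2.
\]
This gives $|D(T)|=30$. But the determinant of an even lattice of rank $2$ is congruent to $0$ or $3$ modulo $4$.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper} and Lemma~\ref{lem:sat}, every $G_A$ is in Table~\ref{tab} and its deformations have the stated dimension.

Each of the six groups in the statement is contained in $G_A$ for some $A\notin\Sigma\cup\Delta$. For $\cA_7$ this is \cite{BW}, for $L_2(11)$ it is \cite{DM}, and the other four were treated above.

Next we check that every group of the table embeds in one of the six, starting with subgroups of $E\rtimes\cA_6$. For $\sigma\in\cA_6$ of cycle type $1$, $2^2$, $3$, $3^2$, $4\cdot2$, $5$, the mean of $\epsilon(\ord g)$ over the coset $E\sigma$ is $9$, $5$, $3$, $6$, $3$, $4$ respectively. This exceeds by three the number of fixed points of $\sigma$ in the second action of $\cA_6$ on six letters. So $\mu(E\rtimes P)=5$ when $P\subset\cA_6$ is the stabilizer of a set of one, two or three letters in that action. These groups have orders $960$, $384$ and $288$.

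The even sign changes of $e_3,\dots,e_6$, together with the stabilizer $\cS_4\subset\cA_6$ of $\{1,2\}$, form a copy of the Weyl group $W(D_4)$, of order $192$. It has $43$, $32$, $84$, $32$ elements of order $2$, $3$, $4$, $6$, so again $\mu=5$. It is not $H_{192}$, which was excluded in the proof of Proposition~\ref{prop:upper}. By the list of K3 groups \cite{Muk,Xiao}, our four subgroups are therefore $M_{20}$, $F_{384}$, $\cA_{4,4}$ and $T_{192}$.

The $2$-groups of the table lie in $2^4{:}\cA_6$, which contains a Sylow $2$-subgroup of $M_{23}$. The groups $2^4{:}3$, $2^4{:}\cS_3$ and $4^2.\cA_4$ lie in $M_{20}$. We also have $2\times\cS_4\subset W(D_4)$ and $M_9\subset M_{10}$. Every remaining group of the table is one of the six or lies in $\cA_7$.

So let $G$ be in the table, and choose $A\notin\Sigma\cup\Delta$ with $G\subset G_A$. By Lemma~\ref{lem:sat}, $\overline G\cong G_{A'}$ for some $A'\notin\Sigma\cup\Delta$. The groups $G$ and $\overline G$ have the same coinvariant lattice, of rank $24-\mu(G)$, so they are in the same row. If $G\neq Q_8$, then $\overline G=G$ by Lemma~\ref{lem:row}. In particular $\GL_2(3)$ occurs, and for $G=Q_8$ we may choose $A$ with $G_A\cong\GL_2(3)$. Then $\overline G\subset\GL_2(3)$, and $Q_8$ is the only group in its row that embeds in $\GL_2(3)$. Thus all $43$ groups occur.

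Finally, the five groups with $d=0$ are maximal, so it remains to see that none contains $\GL_2(3)$. The group $M_{10}$ has no element of order $6$, and $L_3(4)$, $\cA_7$, $L_2(11)$ have none of order $8$. A copy of $\GL_2(3)$ in $E\rtimes\cA_6$ would meet $E$ in its centre. We may assume that this is generated by the sign change $\tau$ of $e_1,e_2$, so that the image in $\cA_6$ is the group $\cS_4$ above. The square roots of $\tau$ lying over the normal four-group of $\cS_4$ belong to the normal subgroup $Q_8*Q_8$ of $W(D_4)$. So the normal $Q_8$ of $\GL_2(3)$ would be one of its two factors. But every involution lying over a transposition of $\cS_4$ is conjugate under $E$ to a reflection of $W(D_4)$. Since $E$ normalizes $Q_8*Q_8$, such an involution exchanges the two factors. This is a contradiction, because $\GL_2(3)\smallsetminus\SL_2(3)$ contains involutions.
\end{proof}

\section{The most symmetric EPW-sextics}

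We now determine all the smooth double EPW-sextics with one of the three largest groups.

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
The bound follows from Theorem~\ref{thm:main} if $A\notin\Delta$, and from Proposition~\ref{prop:delta} if $A\in\Delta$. Equality holds exactly when $G_A\cong L_3(4)$, and this case occurs.

For uniqueness we use the character tables in \cite{ATLAS}. The faithful projective representations of $L_3(4)$ of dimension $6$ come from $6.L_3(4)$. They all have the same image $G\subset\PGL(V_6)$ up to conjugacy, and $G$ is normal in a subgroup $G.2\subset\PGL(V_6)$. The space $\bw3V_6$ is a representation of $2.L_3(4)$ on which the centre acts by $-1$. The smallest such irreducible representations have dimension $10$ and are not self-dual. So for a $G$-invariant Lagrangian $A$, the decomposition $\bw3V_6\cong A\oplus A^\vee$ has two non-isomorphic irreducible summands, and these are the only invariant Lagrangians. If $A\notin\Sigma$, the bound shows that $G.2$ does not preserve $A$. So it exchanges the two summands, and they are equivalent.
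\end{proof}

\begin{prop}
Every Lagrangian $A\notin\Sigma\cup\Delta$ with $G_A\cong2^4{:}\cA_6$ is equivalent to the Lagrangian $\mathbb A$ of \eqref{eq:hex}.
\end{prop}
\begin{proof}
As in the proof of Proposition~\ref{prop:upper}, we may assume that the normal subgroup $2^4$ is $E$. By Lemma~\ref{lem:E} and \eqref{eq:inv}, $u_s$ takes a single value $u\neq1$ on the even orderings $s$, and $u^3=1$ by \eqref{eq:three}. An odd permutation of the basis inverts $u$. So we may assume that $A$ and $\mathbb A$ have the same constants $u_s$.

Let $c_{jk}$ be the ratio of their coefficients $\beta_{\{1,j,k\}}$ in \eqref{eq:beta}. The equality of the $u_s$ says that $c_{jk}c_{lm}=c_{jm}c_{lk}$ for distinct $j,k,l,m\in\{2,\dots,6\}$. Hence $c_{jk}=t_jt_k$ for some $t_j\in\CC^*$. A diagonal matrix multiplies $\beta_{\{1,j,k\}}$ by $d_1\cdots d_6/(d_1d_jd_k)^2$, so a suitable one takes $\mathbb A$ to $A$.
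\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A7}]
A polarized action of the simple group $\cA_7$ is symplectic, so let $\cA_7\subset G_A$ with $A\notin\Sigma\cup\Delta$. By \cite{ATLAS}, $V_6$ is a faithful irreducible representation of $\cA_7$, $3.\cA_7$ or $6.\cA_7$. In the first case a $3$-cycle has trace $3$, and in the third the lifts of an involution have trace $0$. Both contradict Lemma~\ref{lem:23}. The two representations of $3.\cA_7$ are dual and are exchanged by an outer automorphism, so they have conjugate images in $\PGL(V_6)$. By \cite{BW}, $\bw3V_6=A_1\oplus A_2$ with non-isomorphic irreducible summands. Hence $A$ is equivalent to $A_1$ or $A_2$. For the same reason, so is $A_1^\perp$.

Let $A$ be one of these Lagrangians. The transcendental lattice $T$ of $\tY_A$ has an orthogonal basis $a,b$ with $a^2=6$ and $b^2=70$ \cite{BW}. These vectors are unique up to sign. The orthogonal complement of $T$ in $\Lambda_A$ is $S_{\cA_7}$, whose discriminant group has odd order $105$ \cite{HM2}. So $D(\Lambda_A)$ is the $2$-part of $D(T)$, and
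\[
\{\delta_A,\delta_A'\}=\{a/2,\,b/2\}.
\]
By the definition of $\delta_A$, we have $\delta_A=a/2$ exactly when $a$ has divisibility $2$ in $H^2(\tY_A,\ZZ)$. A birational map induces a Hodge isometry of the second cohomology, so this condition is a birational invariant.

The isometry of Proposition~\ref{prop:OG}(4) respects $\pm a$ and $\pm b$, and it takes $\delta'_{A_1}$ to $\delta_{A_1^\perp}$. The condition therefore holds for exactly one of $A_1$ and $A_1^\perp$. It follows that $A_1^\perp$ is equivalent to $A_2$, and that $\tY_{A_1}$ and $\tY_{A_2}$ are not birational.
\end{proof}

The invariant lattice of $\cA_7$ is generated by $H$, $T$ and one of the vectors $(H+a)/2$, $(H+b)/2$, according to the value of $\delta_A'$. So the two fourfolds realize both rows of \cite[Table~1]{Waw} with group $\cA_7$ and degree $2$, a point left open there.

\end{document}
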